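\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\C{{\mathbb C}}
\def\P{{\bf P}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\go{{\mathfrak o}}
\def\gJ{{\mathfrak J}}
\def\Q{\widetilde{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{\bf Closed orbits of isolated singularities\\
and positivity of higher Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the orbit of any isolated hypersurface singularity under
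the unimodular right or contact group is closed in the jet space. This
extends the stability of smooth projective hypersurfaces to all isolated
singularities. The proof uses the Hodge filtration on vanishing cycles.
It follows that all right and contact orbits of isolated singularities
are affine. We deduce that the positivity of Legendrian Thom polynomials
continues, with alternating signs, through all degrees of the
Segre--Schwartz--MacPherson class, and we determine the bases of Mikosz,
Pragacz and Weber in which this holds. We also obtain a Chevalley formula
for Thom polynomials, and the alternation of Schur coefficients for
rational hypersurface singularities and for equidimensional Morin
singularities.
\end{abstract}

\section{Introduction}

This paper is about {\it positivity} in global singularity theory beyond
the fundamental class. Pragacz and Weber \cite{PW} proved that Thom
polynomials of mappings are Schur positive. Mikosz, Pragacz and Weber
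treated Lagrange singularities in \cite{MPW1}. For Legendre singularities
they found in \cite{MPW} a whole family of positive bases, depending on a
parameter $p/q$. For the Legendrian theory see Kazarian \cite{Ka}, and
for its present state see \cite{FM}.

A Thom polynomial is the lowest term of a series, the
Segre--Schwartz--MacPherson (SSM) class of the singularity. These
{\it higher Thom polynomials} were introduced by Ohmoto \cite{Oh1,Oh2}.
They give the Euler characteristics of singularity loci. They are hard to
compute: for the equidimensional cusp, Rim\'anyi's interpolation method
\cite{Ri} stops in degree eight. Feh\'er and Rim\'anyi \cite{FR}
conjectured alternating signs for the SSM classes of Schubert cells.
Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} proved this, and showed
that such a sign rule holds for any smooth, {\it affinely embedded}
subvariety of a homogeneous space.

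To use their idea for singularities, one has to know how an orbit sits in
its closure. Orbits in jet spaces need not be affinely embedded, and for
mappings the sign rule can fail (Section \ref{vs}). Our main result
settles the question for functions (Theorem \ref{closed}):

\begin{quote}
{\it The orbit of an isolated critical point under the coordinate changes
with Jacobian $1$ at the origin is closed in the jet space. The same is
true if one also allows multiplication by units equal to $1$ at the
origin.}
\end{quote}

For a homogeneous polynomial this contains the classical theorem that a
nonsingular form has a closed $SL_n$-orbit \cite[Ch.~4]{MFK}. Hertling
\cite[Ch.~13]{He} studied the orbits inside a $\mu$-constant stratum.
The issue here is the limits at which the Milnor number jumps or becomes
infinite. The groups are not reductive, so the Hilbert--Mumford criterion
is not available. We use instead Saito's Hodge modules, which bound the
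linear part of a degenerating family of coordinate changes and reduce the
problem to a unipotent group. This occupies Sections \ref{orbits} and
\ref{hodge}.

In Section \ref{higher}, we define higher Legendrian Thom polynomials.
In Section \ref{pos}, we prove that their signs alternate, for every
isolated singularity and in all degrees, in the bases of \cite{MPW} with
$0\le p/q\le 1$. This range is exact (Theorems \ref{main} and
\ref{range}).

Theorem \ref{closed} also attaches to every isolated singularity a
``discriminant'', which vanishes exactly on the boundary of its orbit.
In Section \ref{bounds}, this yields a Chevalley formula, and upper
bounds for coefficients of the kind sought in \cite[Sect.~9]{MPW}.

Section \ref{vs} treats the Schur expansions of higher Thom polynomials
of mappings. Section \ref{examples} contains examples. In the Appendix,
we prove by residues that the strata of constant Milnor number are affine.

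\section{Some geometry of orbits in the jet space}\label{orbits}

Let $\cO$ be the ring of holomorphic germs at $0\in\C^n$ and $\m$ its
maximal ideal. We regard the elements of
$$
J_n:=\m^2/\m^{k+1}
$$
as polynomials of degree at most $k$. The {\it contact group} $\cK$
consists of the $k$-jets of pairs $(u,\varphi)$, where $u$ is a unit and
$\varphi$ is a change of coordinates. It acts by
$f\mapsto u\cdot(f\circ\varphi)$, and we write this as a left action.
The {\it right group} $\cR$ is given by $u=1$. There are two characters
$$
j:=\det d\varphi(0),\qquad \eps:=u(0).
$$
For $\cG=\cR$ or $\cK$, let $S\cG\subset\cG$ be the {\it unimodular}
subgroup $\{j=\eps=1\}$.

Fix $f\in J_n$ with Milnor number $\mu=\dim\cO/(\partial f)<k$. Then
\begin{equation}\label{det}
\m^{k+1}\subset\m^2\cdot(\partial f),
\end{equation}
so every germ with $k$-jet $f$ is right equivalent to $f$.

\begin{theorem}\label{closed}
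The orbits $S\cR\cdot f$ and $S\cK\cdot f$ are closed in $J_n$.
\end{theorem}

By a {\it degeneration} of $f$ we mean a smooth algebraic curve $C$, a
point $o\in C$ with a local parameter $t$, and a morphism
$g:C\setminus\{o\}\to\cK$ such that $G:=g\cdot f$ extends to a morphism
$C\to J_n$. Put $\go=\C[[t]]$, $K=\C((t))$ and $E=\m/\m^2$. Subscripts
$\go$ and $K$ denote extension of scalars. The substitution
$h\mapsto h\circ\varphi$ defines $L\in GL(E_K)$ with $\det L=j$, and a
lattice
$$
\Lambda:=L^{-1}(E_\go)\subset E_K .
$$
Let $\alpha$ be the minimal exponent of $f$; its definition is recalled
in Section \ref{hodge}. There we prove the following estimate.

\begin{proposition}\label{est}
There is a flag $E=E_0\supset E_1\supset\dots\supset E_r$, where $E_r$ is
spanned by the linear parts of the $\partial f/\partial x_i$, such that
every degeneration of $f$ has the following properties.
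\begin{description}
\item{\rm (i)} $\ord_o j+\alpha\ord_o\eps\ge0$.
\item{\rm (ii)} If $j=\eps=1$ and $i<r$, then each element of $E_i$ is
congruent modulo $(E_{i+1})_K$ to an element of $\Lambda$.
\end{description}
\end{proposition}

\noindent{\bf Proof of Theorem \ref{closed}.}
The subgroup $S\cG$ is normal in $\cG$, so we may change coordinates.
By the splitting lemma, we assume that
$$
f=Q+f'(x_{m+1},\dots,x_n),\qquad Q=x_1^2+\dots+x_m^2,\quad f'\in\m^3 .
$$
Then $E_r=\langle x_1,\dots,x_m\rangle$. Any point in the closure of
$S\cG\cdot f$ equals $G(o)$ for a degeneration $g$ with values in $S\cG$.
Put $\Lambda_i=\Lambda\cap(E_i)_K$. By Proposition \ref{est}(ii),
\begin{equation}\label{in1}
\Lambda_i/\Lambda_{i+1}\supset(E_i/E_{i+1})_\go\qquad(i<r).
\end{equation}
The quadratic part of $G$ is $LQ$, and it has no pole. Hence $Q$ lies in
$\Sym^2\Lambda\cap\Sym^2(E_r)_K=\Sym^2\Lambda_r$. Taking the discriminant
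of $Q$, we get
\begin{equation}\label{in2}
\det\Lambda_r\supset\det(E_r)_\go .
\end{equation}
But $\det\Lambda=\det E_\go$, because $j=1$. So all the inclusions
(\ref{in1}) and (\ref{in2}) are equalities.

In particular, the discriminant of $Q$ in a basis of $\Lambda_r$ is a
unit. Thus $Q$ is the sum of the squares of some basis of $\Lambda_r$,
and $\Lambda_r=\rho\,(E_r)_\go$ with $\rho\in SO_m(K)$. Let $\rho$ fix
the remaining coordinates. Then $\rho$ preserves the flag, and
$\rho\cdot f=f$.

Let $U\subset GL(E)$ be the unipotent radical of the stabilizer of the
flag. The lattices $\Lambda$ and $\rho E_\go$ have the same graded pieces,
so $\Lambda=\nu\rho E_\go$ with $\nu\in U(K)$. Therefore
$\lambda:=L\nu\rho$ belongs to $SL(E_\go)$. We view $\lambda$ and $\rho$
as linear changes of coordinates.

The preimage ${\mathcal U}$ of $U$ in $S\cG$ is a unipotent group. The
element $g':=\lambda^{-1}g\rho$ has linear part $\rho^{-1}\nu^{-1}\rho$,
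so it lies in ${\mathcal U}(K)$. Moreover,
$g'\cdot f=\lambda^{-1}\cdot G$ has no pole. By the Kostant--Rosenlicht
theorem \cite{Ro}, the orbits of a unipotent group on an affine variety
are closed. Hence
$G(o)\in\lambda(o)\,{\mathcal U}\cdot f\subset S\cG\cdot f$.
\qed

\begin{corollary}\label{aff}
{\rm (i)} The orbits $\cR\cdot f$ and $\cK\cdot f$ are affine varieties.

{\rm (ii)} For some integer $m>0$, the formula
$\Delta(f\circ\varphi)=(\det d\varphi(0))^m$ defines a function on
$\cR\cdot f$. It extends to a regular function on the normalization of
the orbit closure, and vanishes there exactly over the boundary.
\end{corollary}
\proof
Consider the torus $T=\cG/S\cG$ and the $\cG$-orbit
\begin{equation}\label{tilde}
\widetilde O:=\cG\cdot(f,1)\subset J_n\times T .
\end{equation}
It is a homogeneous bundle over $T$ with fiber $S\cG\cdot f$. By Theorem
\ref{closed} it is closed, hence affine. The orbit $\cG\cdot f$ is its
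quotient by the image $D\subset T$ of the stabilizer of $f$. Since $D$ is
reductive, (i) follows.

Let $\cG=\cR$. By Proposition \ref{est}(i), $j$ has no pole along any
degeneration. Applied to curves in the stabilizer, this shows that $D$ is
finite; take $m=|D|$. Applied to all degenerations, it shows that $\Delta$
has no polar divisor on the normalization. If $\Delta$ has a nonzero limit
along a degeneration, then $G(o)\in\cR\cdot f$, because $\widetilde O$ is
closed.
\qed

\section{Vanishing cycles of a degeneration}\label{hodge}

Let $G$ be a nonconstant regular function on a smooth variety $Z$. The
direct image of $\cO_Z$ under the graph embedding $Z\to Z\times\C_z$ is
the ${\mathcal D}$-module
$$
B_G=\bigoplus_{p\ge0}\cO_Z\,\partial_z^p\delta,\qquad
z\delta=G\delta,\qquad \theta\delta=-\theta(G)\,\partial_z\delta,
$$
where $\theta$ is any vector field on $Z$. It has the filtration $F_p$ by
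the order in $\partial_z$, and the decreasing Kashiwara--Malgrange
filtration $V^\gamma$. We index the latter so that
$N:=\partial_zz-\gamma$ is nilpotent on $\gr_V^\gamma$. Then
$\delta\in V^{>0}$. Set
$$
M_G^\gamma:=\gr_V^\gamma B_G\qquad(0\le\gamma<1),
$$
with the induced filtration $F$. These constructions are local in the
analytic topology, and we work with holomorphic sections.

Up to shifts of $F$, the sum of the $M_G^\gamma$ underlies the mixed Hodge
module of vanishing cycles of $G$ \cite{Sa1,Sa2}. We use three
consequences of this for $M=M_G^\gamma$; see \cite[3.2.1, 3.2.6]{Sa1} for
the last two.
\begin{description}
\item{(H1)} $M$ is a regular holonomic ${\mathcal D}_Z$-module supported
on $\{G=0,\ dG=0\}$.
\item{(H2)} If $t$ is a coordinate on $Z$ and $V_t$ is the $V$-filtration
of $M$ along $t=0$, then $t:F_pV_t^aM\to F_pV_t^{a+1}M$ is bijective for
$a>0$.
\item{(H3)} If $M$ is supported at $0\in\C^n$ and $H\subset M$ is the
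subspace killed by $\m$, then
$F_pM=\bigoplus_\nu\partial_x^\nu(H\cap F_{p-|\nu|}M)$.
\end{description}

First take $G=f$, near the origin. For $\beta=p+\gamma$, with $p\ge0$ an
integer and $0\le\gamma<1$, let $I^\beta\subset\cO$ be the ideal of
coefficients of $\partial_z^p\delta$ in the elements of $F_pV^\gamma B_f$.
This is Saito's microlocal $V$-filtration \cite{Sa4}; see also \cite{SY}.
It is decreasing, discrete and left continuous, $I^0=\cO$, and
\begin{equation}\label{symb}
I^\beta/I^{>\beta}=\gr^F_pM_f^\gamma .
\end{equation}
The {\it minimal exponent} $\alpha$ is the largest $\beta$ with
$I^\beta=\cO$. Call $h\in I^\beta$ {\it primitive} if its class in
(\ref{symb}) comes from an element of $F_pM_f^\gamma$ killed by $\m$.

\begin{lemma}\label{ideals}
{\rm (i)} We have $\m I^\beta\subset I^{>\beta}$, and so $I^{>\alpha}=\m$.

{\rm (ii)} Every element of $I^\beta$ is congruent to a primitive one
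modulo $I^{>\beta}+(\partial f)$.

{\rm (iii)} For large $\beta$, we have $I^\beta\subset\m^2$.
\end{lemma}
\proof
The operator $\partial/\partial x_i$ acts on top coefficients as
multiplication by $-\partial f/\partial x_i$. So (i) and (ii) follow from
(H3). For the same reason $I^p\supset(\partial f)^p$.

The vanishing cycles of $f$ are nonzero. By (H3) and (\ref{symb}),
$\dim\cO/I^p$ therefore grows like $p^n$. If a nonzero formal series $b$
belonged to the completions of all the $I^p$, this dimension would be at
most $\dim\widehat\cO/((b)+(\partial f)^p)=O(p^{n-1})$. So the completed
ideals have zero intersection, and (iii) follows from Chevalley's lemma
on complete local rings.
\qed

Now consider a degeneration of $f$, and regard $G$ as a function on
$Z=\C^n\times C$. Let $C^*$ be a small punctured disc around $o$.

\begin{lemma}\label{ext}
Let $\sigma$ be a holomorphic section of $F_pM_G^\gamma$ over
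$\C^n\times C^*$, killed by $x_1,\dots,x_n$ and by a power of
$t\partial_t$. Then $\sigma$ extends to a section of $F_pM_G^\gamma$ near
$(0,o)$.
\end{lemma}
\proof
Write $M=M_G^\gamma$. By (H1) and Kashiwara's equivalence, the sections
killed by the $x_i$ form a vector bundle on $C^*$ with a regular singular
connection. The section $\sigma$ is a polynomial in $\log t$ with flat
coefficients. Hence it is meromorphic, that is, $\sigma\in M[t^{-1}]$.

Since a power of $\partial_tt-1$ kills $\sigma$, it lies in
$V_t^1(M[t^{-1}])=V_t^1M$. For large $a$ we have
$t^a\sigma\in F_pV_t^{1+a}M$, which equals $t^aF_pV_t^1M$ by (H2). As $t$
is injective on $V_t^1M$, we get $\sigma\in F_pM$.
\qed

\noindent{\bf Proof of Proposition \ref{est}.}
We may assume that $\eps=t^e$, where $e\gamma$ is an integer whenever
$M_f^\gamma\ne0$. In (ii) this holds with $e=0$. In (i) we pass to a
finite cover of $C$, and multiply $G$ by a function of $t$ invertible at
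$o$.

Represent $g$ by polynomials $(u_t,\varphi_t)$. By finite determinacy with
parameters, we can change $\varphi_t$, keeping its linear part, so that
$$
G=u\cdot(f\circ\varphi)
$$
holds exactly in a neighborhood of $0\times C^*$. This is done over the
whole of $C^*$ at once: by (\ref{det}), the usual homotopy equation is
solved by inverting one matrix, which is the identity at $x=0$.

We claim that for each primitive $h\in I^\beta$ there is a holomorphic
function $\widetilde h$ near $(0,o)$ such that
\begin{equation}\label{key}
\widetilde h_t\equiv j\,\eps^\beta\cdot(h\circ\varphi_t)
\pmod{\varphi_t^*I^{>\beta}}\qquad\hbox{for small }t\ne0 .
\end{equation}

Let $\beta=p+\gamma$, and let $\sigma_0\in F_pM_f^\gamma$ be killed by
$\m$ and have class $h$. In the coordinates $(y,t)$, where
$y=\varphi_t(x)$, the function $f\circ\varphi$ does not depend on $t$.
So $\sigma_0$ defines a section of $F_pM^\gamma_{f\circ\varphi}$, killed by
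the $y_i$ and by the $t$-derivative at constant $y$. The $t$-derivative at
constant $x$ is then
$$
\partial_t\sigma_0=\sum_i\dot\varphi_i\,\partial_{y_i}\sigma_0
=-\sum_i\frac{\partial\dot\varphi_i}{\partial y_i}\,\sigma_0
=-\frac{\partial_t j}{j}\,\sigma_0 .
$$
Here we used that the $\dot\varphi_i$ vanish at $y=0$. Thus
$\partial_t(j\sigma_0)=0$.

The automorphism $z\mapsto uz$ preserves $\{z=0\}$ and maps the graph of
$f\circ\varphi$ to that of $G$. It induces the isomorphism
$$
\Phi:B_{f\circ\varphi}\to B_G,\qquad
b\,\partial_z^i\delta\mapsto u^{i+1}b\,\partial_z^i\delta ,
$$
which preserves $F$ and $V$, and satisfies
$\partial_t\Phi=\Phi\partial_t-(\dot u/u)\,z\partial_z\Phi$. Put
$$
\sigma:=\eps^{\gamma-1}\,\Phi(j\sigma_0)\in F_pM_G^\gamma ,
$$
and extend it by zero away from $0\times C^*$. It is killed by the $x_i$.
On such sections $\dot u/u$ acts as $e/t$. Since
$z\partial_z=\gamma-1+N$, we obtain
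$$
t\partial_t\,\sigma=-eN\sigma .
$$
The operator $N$ is nilpotent and commutes with $t\partial_t$, so Lemma
\ref{ext} applies. Lift the extension of $\sigma$ to $F_pV^\gamma B_G$,
and let $\widetilde h$ be its coefficient of $\partial_z^p\delta$. For
$t\ne0$ it is congruent to $\eps^{\gamma-1}u^{p+1}j\,(h\circ\varphi_t)$.
By Lemma \ref{ideals}(i), we may replace $u$ by $\eps$. This proves
(\ref{key}).

For $\beta=\alpha$ the element $h=1$ is primitive. Evaluating (\ref{key})
at $x=0$, we see that $j\eps^\alpha$ has no pole. This is (i).

Let $E_r$ be as in the statement. Define the flag to consist of the
distinct subspaces $E_r+(I^\beta+\m^2)/\m^2$ with $\beta>\alpha$. By Lemma
\ref{ideals}, it begins with $E$ and ends with $E_r$. Two consecutive
members $E_i$, $E_{i+1}$ come from $I^\beta$, $I^{>\beta}$ for some
$\beta>\alpha$, and $E_i/E_{i+1}$ is spanned by linear parts of primitive
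$h\in I^\beta$. Let $j=\eps=1$. The linear part of $\widetilde h$ lies in
$E_\go$, so its image under $L^{-1}$ lies in $\Lambda$. By (\ref{key}),
this image is congruent to the linear part of $h$ modulo $(E_{i+1})_K$.
This is (ii).
\qed

\section{Higher Legendrian Thom polynomials}\label{higher}

For a constructible subset $U$ of a smooth variety $M$, write
$\ssm(U)=c_{SM}(U)/c(TM)$. This class is additive in $U$. For $U$ of pure
dimension, its lowest term is $[\overline U]$. It commutes with pull-back
by maps which are, locally, transverse to a Whitney stratification adapted
to $U$ \cite{Sch}. The same holds equivariantly \cite{Oh1}.

A {\it singularity class} $\eta$ is a $\cK$-invariant constructible subset
of some $J_n$. For each $m$, let $\eta_m\subset J_m$ consist of the jets
which are equivalent to elements of $\eta$ up to adding squares of new
variables. By the splitting lemma, $\eta_n=\eta$. All that follows applies
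also to $\cR$-invariant classes, provided that the line bundle $\xi$ below
is trivial.

We call $\eta$ an {\it affine class of codimension $c$} if each nonempty
$\eta_m$ is smooth, affine and of pure codimension $c$. By Corollary
\ref{aff}, {\it the orbit of every isolated singularity is an affine
class.} By Theorem \ref{mu}, so is every class whose members $\eta_m$ are
smooth of codimension $c$ and closed in a stratum of constant Milnor
number. Examples are $P_8$ and $X_9$ with variable modulus.

Let $W$ be a vector bundle of rank $n$ and $\xi$ a line bundle, and put
$s=c_1(\xi)$. The bundle $V=W\oplus(W^*\otimes\xi)$ has a symplectic form
with values in $\xi$. For a Lagrangian subbundle $R\subset V$, the
{\it Legendrian characteristic classes} are the polynomials in $s$ and
$$
a_i=c_i(W^*\otimes\xi-R).
$$
Take $R=W$, and let $\kappa_i$ be the Chern roots of
$W^*\otimes\xi^{1/2}$. As $n\to\infty$, the rational ring of Legendrian
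classes becomes the polynomial ring in $s$ and the odd power sums of the
$\kappa_i$ (cf. \cite[Sect.~4]{MPW}).

\begin{proposition}\label{exist}
There is a unique series $\cS^\eta$ of Legendrian classes whose value for
$R=W$ is, for every $n$, the $GL_n\times\C^*$-equivariant class
$\ssm(\eta_n)$.
\end{proposition}
\proof
Adding a nondegenerate quadratic form in new variables is a map of jet
spaces transverse to all $\cR$-orbits. Use the forms $x^2$ and $xy$, and
the tori which fix them. The first shows that the classes $\ssm(\eta_n)$
define a series of symmetric functions in the $\kappa_i$. The second shows
that this series does not change when two variables $\kappa,-\kappa$ are
added. So it does not involve the even power sums (this is the cancellation
property of \cite{P}).
\qed

We call $\cS^\eta$ the {\it higher Legendrian Thom polynomial}. Its lowest
term is the Legendrian Thom polynomial $\cT^\eta$ of \cite{Ka,MPW}.

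Let now $W$, $\xi$, $R$ be given on a smooth variety $Y$, with $W$ a sum
of line bundles. Consider the jet bundle
$$
\pi:\gJ=\bigoplus_{i=2}^k\Sym^i(W^*)\otimes\xi\longrightarrow Y .
$$
Unlike the bundle in \cite{MPW}, it includes the quadratic terms. At a
point of $Y$, let $W_R$ be the projection of $R$ to $W$. It carries the
quadratic form $Q_R(x)=\frac12\langle y,x\rangle$, where $(x,y)\in R$.
Define
$$
\eta(Y):=\{f\in\gJ:\ f|_{W_R}-Q_R\ \hbox{belongs to the class}\ \eta\}.
$$
This is the locus where $R$ and the graph of $df$ have relative position
$\eta$.

\begin{proposition}\label{model}
{\rm (i)} Zariski locally on $Y$, there is a morphism $\Psi:\gJ\to J_m$
such that $\eta(Y)=\Psi^{-1}(\eta_m)$, and the restriction of $\Psi$ to
each fiber of $\pi$ is transverse to all $\cR$-orbits.

{\rm (ii)} The class $\ssm(\eta(Y))$ is the value of $\cS^\eta$ at
$(W,\xi,R)$.
\end{proposition}
\proof
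Trivialize $W$ and $\xi$. Locally there are a decomposition
$\{1,\dots,n\}=S\sqcup S'$ and a family of quadratic forms $Q(x_S,y_{S'})$
such that $R$ is given by $y_S=\partial Q/\partial x_S$ and
$x_{S'}=-\partial Q/\partial y_{S'}$ (see \cite[Sect.~19]{AGV}). Put
$$
\Psi(f):=f(x)-Q(x_S,y_{S'})-\langle y_{S'},x_{S'}\rangle .
$$
Complete the squares in $y_{S'}$. The remaining $y$-variables enter
linearly, as Lagrange multipliers for the equations of $W_R$. So $\Psi(f)$
is stably right equivalent to $f|_{W_R}-Q_R$. For $i\in S'$ we have
$\partial\Psi/\partial x_i=\partial f/\partial x_i-y_i$. Hence, modulo the
tangent space $\m\cdot(\partial\Psi)$ to the orbit, every element of $J_m$
is a function of $x$ of order at least two. This proves (i).

By (i), both classes in (ii) commute with base change. So it is enough to
treat the Lagrangian Grassmannian $Y=LG(\C^{2n})$, equivariantly for the
torus $(\C^*)^{n+1}$. There it is enough to compare the restrictions to
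the fixed points, which are given by $Q=0$ in the charts above. At such a
point $\eta(Y)$ is the preimage of $\eta_{|S|}$ under the surjection
$f\mapsto f|_{W_S}$, and $W^*\otimes\xi-R=W_S^*\otimes\xi-W_S$. Now
Proposition \ref{exist} applies.
\qed

\section{The bases in which the signs alternate}\label{pos}

The next lemma adapts the argument of \cite{AMSS} to a base which need not
be homogeneous.

\begin{lemma}\label{sign}
Let $\pi:M\to Y$ be a globally generated vector bundle on a smooth
projective variety of dimension $d$. Let $U\subset M$ be smooth and
locally closed, of pure codimension $c$. Suppose that the inclusion of $U$
is an affine morphism, and that locally there is a Whitney stratification
adapted to $U$ and transverse to the fibers of $\pi$. Then
$$
(-1)^{d-c}\int_Y\ssm(U)\ge0 ,
$$
where $Y$ is embedded as the zero section.
\end{lemma}
\proof
Since the inclusion is affine, the extension by zero of $\C_U[\dim U]$ is
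perverse. So its characteristic cycle $\Gamma\subset T^*M$ is effective.
Let $\overline\Gamma$ be its closure in $\P(T^*M\oplus{\bf 1})$. By
Sabbah's formula \cite[Theorem 2.1]{AMSS}, the degree $d$ part of
$(-1)^{d-c}\ssm(U)$ is the push-forward of
$c_1(\cO(1))^d\cap[\overline\Gamma]$ to $M$.

By transversality, $\Gamma$ meets $\pi^*T^*Y$ only in the zero section.
Hence on $\overline\Gamma$ the tautological line bundle is a subbundle of
$T^*_{M/Y}\oplus{\bf 1}$. The relative tangent bundle $T_{M/Y}$ is globally
generated, and therefore so is $\cO(1)$ on $\overline\Gamma$. Thus the
push-forward is represented by a nonnegative cycle. By
\cite[Sect.~12.1]{Fu}, so is its intersection with the zero section of
$M$.
\qed

We recall the bases of \cite{MPW}. Let $W$ be the sum of $n$ copies of a
line bundle with first Chern class $-v_1$, and write $s=v_2-3v_1$. For a
strict partition $I$, let $e_I$ be the class of the Schubert subbundle of
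codimension $|I|$ in the Lagrange Grassmann bundle $LG(V)$, relative to the
coordinate flag in $W$. For example,
$$
e_1=a_1,\qquad e_2=a_2-v_1a_1 .
$$
Put $v_1=pt$ and $v_2=qt$, where $p,q\ge0$ and $q\ne3p$. Then the classes
$e_It^i$ form a basis of the ring of Legendrian classes. For $v_1=v_2=0$,
the $e_I$ become the $\Q$-functions $\Q_I$.

\begin{theorem}\label{main}
Let $\eta$ be the contact orbit of an isolated singularity or, more
generally, an affine class. Let $c$ be its codimension. Then
$$
\cS^\eta=\sum_{I,a,b}(-1)^{|I|+a+b-c}\,\gamma_{I,a,b}\;
e_I\,v_1^a\,(v_2-v_1)^b ,
$$
where the $\gamma_{I,a,b}$ are nonnegative integers. For the right orbit
of an isolated singularity, the same holds with $v_1=v_2=0$.
\end{theorem}
\proof
Take $n$ larger than the degree in question, and put
$$
X=\P^n\times\P^n,\qquad W=\cO(-1,0)^{\oplus n},\qquad\xi=\cO(-2,1).
$$
The two hyperplane classes are $v_1$ and $v_2-v_1$. The bundle $\gJ$ is a
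sum of line bundles $\cO(i-2,1)$ with $i\ge2$, so it is globally
generated.

As in \cite[Sects.~5 and 7]{MPW}, consider the opposite Schubert
subbundles of $LG(V)$, relative to the opposite flag in $W^*\otimes\xi$.
Their restrictions to the subvarieties $\P^a\times\P^b$ of $X$ give the
basis dual to $\{e_Iv_1^a(v_2-v_1)^b\}$. Indeed, the two Schubert
stratifications are transverse, and the intersection of two Schubert
subbundles pushes forward to zero in $X$ unless it is a section.

So each coefficient of $\cS^\eta$ is its integral over a subvariety of
$LG(V)$ of dimension $|I|+a+b$. Let $Y$ be a resolution of this
subvariety. Smoothness is preserved by transverse pull-back, and affine
morphisms by base change. By Proposition \ref{model}(i), the subset
$\eta(Y)\subset\gJ$ therefore satisfies the hypotheses of Lemma
\ref{sign}. The assertion follows from Proposition \ref{model}(ii). For a
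right orbit, take $X$ to be a point.
\qed

We say that a series with lowest degree $c$ {\it alternates} in a basis if
its coefficients in degree $d$, multiplied by $(-1)^{d-c}$, are
nonnegative.

\begin{theorem}\label{range}
The higher Legendrian Thom polynomials of all isolated singularities
alternate in the basis $\{e_It^i\}$ with parameter $p/q$ if and only if
$p\le q$.
\end{theorem}
\proof
If $p\le q$, we specialize Theorem \ref{main}. For the converse, take the
Morse class $A_1$. Its complement is a hypersurface of class $a_1$, whose
singular locus has codimension three in the jet space. So
$\cS^{A_1}=1-a_1+a_1^2-\cdots$, and
$$
a_1^2=2a_2+sa_1=2e_2+(q-p)\,t\,e_1 .
$$
The last coefficient is negative for $p>q$.
\qed

The endpoints of this range are Cases 1 and 2 of \cite[Sect.~7]{MPW}. For
$p>q$ the lowest term remains nonnegative, by the theorem of that paper.

\section{A Chevalley formula and upper bounds}\label{bounds}

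Let $f$ be as in Section \ref{orbits}. Adding squares, we assume that
$n\ge\mu$. Write $\cT^f$ for the Thom polynomial of $\cR\cdot f$; it has
degree $\mu-1$. Let $\Sigma_1,\dots,\Sigma_l$ be the irreducible
components of the boundary of this orbit. If $f$ is quasihomogeneous, of
degree $1$ with weights $w_i$, then $\cR\cdot f=\cK\cdot f$, and we put
$\widehat c=\sum(1-2w_i)$.

\begin{theorem}\label{chev}
Every $\Sigma_i$ has codimension one in the orbit closure. There are
positive rational numbers $m_i$ such that, in the ring of Lagrangian
classes $(s=0)$,
$$
a_1\cdot\cT^f=\sum_i m_i\,\cT^{\Sigma_i}.
$$
If $f$ is quasihomogeneous, then in the ring of Legendrian classes
$$
(a_1-\widehat c\,s)\cdot\cT^f=\sum_i m_i\,\cT^{\Sigma_i}.
$$
\end{theorem}
\proof
By Corollary \ref{aff}(ii), the divisor of $\Delta$ pushes forward to a
combination of all the $\Sigma_i$ with positive coefficients. The function
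$\Delta$ is a semi-invariant of $GL_n$, that is, an equivariant section of
$(\det W^*)^m$. In the quasihomogeneous case, multiplication of $f$ by
$\lambda$ is the substitution $x_i\mapsto\lambda^{w_i}x_i$. So $\Delta$ is
an equivariant section of $(\det W^*)^m\otimes\xi^{m\sum w_i}$. For $R=W$
we have $a_1=2c_1(W^*)+ns$, so this line bundle has first Chern class
$\frac m2(a_1-\widehat c\,s)$. This proves both formulas for $R=W$.
Legendrian classes of degree at most $n$ are determined by this
specialization.
\qed

Each $\cT^{\Sigma_i}$ has nonnegative coefficients, by \cite{MPW1,MPW}.
So each coefficient of $\cT^{\Sigma_i}$ is at most $1/m_i$ times the
corresponding coefficient of the left-hand side. In the quasihomogeneous
case this holds in every basis of the family.

\section{Higher Thom polynomials of mappings}\label{vs}

A contact singularity of mappings $M\to N$ has a higher Thom polynomial in
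the classes $c_i=c_i(TN-TM)$. It equals the equivariant SSM class of the
contact orbit of any trivial unfolding \cite{Oh2,Ri}. We expand it in the
Schur functions $S_\lambda=\det(c_{\lambda_i-i+j})$. The signs do not
always alternate. For immersions of relative dimension one, the series is
$1-c_2+\cdots$.

\begin{theorem}\label{classical}
The higher Thom polynomial alternates in the Schur basis for
\begin{description}
\item{\rm (a)} every function $f$ whose zero set has an isolated rational
singularity;
\item{\rm (b)} every Morin singularity $A_r$, $r\ge1$, of equidimensional
mappings.
\end{description}
\end{theorem}

The condition in (a) means that $\alpha>1$ \cite{Sa3}. Each added square
increases $\alpha$ by $\frac12$. So (a) applies to every isolated function
singularity after two of the quadratic stabilizations studied in
\cite{FM}.

\medskip

\proof
As in \cite{PW}, let $TM$ be trivial and $TN$ the quotient bundle on a
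large Grassmannian. The jet bundle is globally generated, and the
coefficients are integrals over resolutions of Schubert varieties. By
Lemma \ref{sign}, it is enough to prove that the contact orbit $O$ of each
trivial unfolding is affine.

(a) Here $O$ is the orbit of $(f(x),y_1,\dots,y_l)$, and we may take
$l\ge1$. Let $F$ be a jet of a map $\C^{n+l}\to\C^{1+l}$. Let
$b=(b_0,\dots,b_l)$ be a basis of linear forms on the target, of
determinant $1$, with $b_0\circ dF(0)=0$. Put
$$
\Psi_{F,b}:=b_0F+\nu_1b_1F+\dots+\nu_lb_lF\in J_{n+2l},
$$
where the $\nu_i$ are new variables. If $dF(0)$ has rank less than $l$,
then this function has a nonisolated singularity. Otherwise it is stably
equivalent to the restriction of $b_0F$ to $\{b_1F=\dots=b_lF=0\}$. So
$F\in O$ if and only if $\Psi_{F,b}$ is contact equivalent to
$f^+:=f+\sum\nu_iy_i$. The minimal exponent of $f^+$ is $\alpha+l$.

Replacing each $b_i$, $i\ge1$, by $b_i+c_ib_0$ changes $\Psi_{F,b}$ by the
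unit $1+\langle c,\nu\rangle$ and the substitution
$\nu\mapsto\nu/(1+\langle c,\nu\rangle)$. It follows that the
$S\cK$-orbit of $\Psi_{F,b}$ depends only on $F$ and $b_0$. Let
$\widetilde O$ be the variety (\ref{tilde}) for $f^+$ and $\cG=\cK$, and
set
$$
P:=\{(F,b_0,\tau):\ b_0\ne0,\ b_0\circ dF(0)=0,\
(\Psi_{F,b},\tau)\in\widetilde O\}.
$$
This is a principal $\C^*\times D$-bundle over $O$. So it suffices to show
that $P$ is closed in the product of the jet space, $\C^{l+1}$ and $T$.

Take a curve in $P$ with a limit in this product. Write $b_0=t^eb_0'$,
where $e\ge0$ and $b_0'$ is the first member of a basis $b'$ of determinant
$1$, regular at $t=0$. For $b=(t^eb_0',t^{-e}b_1',b_2',\dots,b_l')$ we have
$$
\Psi_{F,b'}=t^{-e}\,\Psi_{F,b}(x,y,t^{2e}\nu_1,t^e\nu_2,\dots,t^e\nu_l).
$$
After a finite base change, $\Psi_{F,b'}$ is thus a degeneration of $f^+$
with $\ord j=(l+1)e$ and $\ord\eps=-e$. Proposition \ref{est}(i) gives
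$(1-\alpha)e\ge0$, so $e=0$. Since $\widetilde O$ is closed, the limit
lies in $P$.

(b) Let $S$ be the variety of jets of equidimensional maps whose local
algebra has dimension $r+1$. By Theorem \ref{mu} it is affine. The local
algebras form a vector bundle on $S$, with the residue functional $\phi$
described in the Appendix. Let $P$ be the set of pairs $(F,z)$, where
$F\in S$ and $z$ is an element of the maximal ideal of the local algebra
such that
$$
\phi(z^r)=1,\qquad \phi(z)=\dots=\phi(z^{r-1})=0 .
$$
It is closed in a vector bundle over $S$, hence affine. The first equation
forces the algebra to be $\C[z]/(z^{r+1})$, so $P$ maps to $O$.

Conversely, let $z_0$ generate the maximal ideal locally over $O$. Then
$\phi(z_0^r)\ne0$. For $z=c_1z_0+\dots+c_rz_0^r$, the first equation reads
$c_1^r\phi(z_0^r)=1$. The equations for $z^{r-1},\dots,z$ then determine
$c_2,\dots,c_r$ in turn. So $P\to O$ is a cyclic \'etale covering of
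degree $r$, and $O$ is affine.
\qed

We do not know whether (b) extends to all equidimensional contact
singularities.

\section{Examples}\label{examples}

For $f=y^2+x^3$, the function $\Delta$ is the resultant of the quadratic
and cubic parts of a jet. It vanishes on the closure of $A_3$. By
additivity, and since $\cT^{A_3}=3e_2+v_2e_1$,
$$
\cS^{A_2}=a_1-(a_1^2+\cT^{A_3})+\cdots
=e_1-\bigl(5e_2+v_1e_1+2(v_2-v_1)e_1\bigr)+\cdots .
$$

Theorem \ref{chev} can be compared with the tables of
\cite[Sect.~11]{MPW}, which include formulas of Kazarian. Put $v_1=v_2=t$,
so that $s=-2t$, and let each symbol stand for its Thom polynomial. The
Pieri rule for $\Q$-functions gives
$$
\begin{aligned}
(\Q_1+\tfrac23t)\,A_2&=\tfrac23A_3,\\
(\Q_1+t)\,A_3&=\tfrac12A_4+\tfrac32D_4,\\
(\Q_1+\tfrac43t)\,D_4&=\tfrac13D_5,\\
(\Q_1+\tfrac32t)\,A_7&=\tfrac14A_8+\tfrac32D_8+\tfrac{11}4E_8+6X_9+3P_9 .
\end{aligned}
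$$

For the equidimensional cusp, the terms computed in \cite{Ri} begin, in
the Schur basis, with
$$
\begin{aligned}
(S_{11}+2S_2)&-(3S_{111}+12S_{21}+12S_3)\\
&+(6S_{1111}+36S_{211}+29S_{22}+73S_{31}+50S_4)-\cdots .
\end{aligned}
$$
By Theorem \ref{classical}(b), this pattern of signs holds in all degrees.

\section{Appendix: The strata of constant multiplicity}

The following result is independent of Hodge theory. It implies that the
multiplicity jumps in pure codimension one, a phenomenon familiar from
Gaffney and Lazarsfeld \cite{GL}.

\begin{theorem}\label{mu}
For $1\le\mu\le k$, the variety $S_\mu$ of $k$-jets of maps
$F:(\C^n,0)\to(\C^n,0)$ with $\dim\cO/(F)=\mu$ is affine. For $\mu<k$, the
set of jets in $J_n$ with Milnor number $\mu$ is affine.
\end{theorem}
\proof
The second set is the preimage of a set of the first kind under the linear
map $f\mapsto\nabla f$. So we prove the first assertion.

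For a finite germ $F$, the Jacobian $\det dF$ generates the socle of
$\cO/(F)$. The Grothendieck residue is a linear form $\phi_F$ on this
algebra, with $\phi_F(\det dF)=\dim\cO/(F)$; see \cite[Sect.~5]{AGV} and
\cite[Ch.~5]{GH}. For $F\in S_\mu$ we have $\m^\mu\subset(F)$.

The form $\phi_F$ depends regularly on $F\in S_\mu$. Indeed, the equations
$x_i^\mu=\sum_l b_{il}F_l$, modulo a high power of $\m$, form a solvable
linear system of constant rank. So locally they have regular solutions. By
the transformation law, $\phi_F(h)$ is the coefficient of
$(x_1\cdots x_n)^{\mu-1}$ in $h\det(b_{il})$.

Let $Z$ be the set of pairs $(F,\phi)$, where $F$ is a $k$-jet and $\phi$
is a linear form on $\cO/\m^\mu$, such that
\begin{itemize}
\item $\dim\cO/((F)+\m^{k+1})\ge\mu$;
\item $\phi$ vanishes on $(F)$, and $\phi(\det dF)=\mu$;
\item the bilinear form $\phi(hh')$ has rank at most $\mu$.
\end{itemize}
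These conditions are closed, so $Z$ is affine. Given $(F,\phi)\in Z$,
choose a finite germ $F'$ with $k$-jet $F$. Then $\phi$ is a form on
$\cO/(F')$ which is nonzero on the socle. So $\phi(hh')$ is nondegenerate
on this algebra, and $\dim\cO/(F')\le\mu$. By the first condition,
$F\in S_\mu$.

We obtain a morphism $Z\to S_\mu$ with the section
$F\mapsto(F,\phi_F)$. This section is a closed embedding, so $S_\mu$ is
affine.
\qed

\end{document}
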